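\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Points and lines on quadrics: more incidences, and fewer lines in a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solomon and Zhang constructed $m$ points and $n$ lines on a quadric in $\R^4$ with $\Omega(m^{2/3}n^{1/2})$ incidences, $O(1)$ lines in any 2-flat, and $O(n/m^{1/3})$ lines in any hyperplane. They asked whether $m$ points and $n$ lines in $\R^3$, with $O(1)$ lines in any plane, always have $O(m^{2/3}n^{1/2}+m+n)$ incidences.

We strengthen their theorem in two ways. First, for every $d\ge3$, a quadric in $\R^{d+1}$ carries configurations with at most two lines in any 2-flat and
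\[
\Omega\left(m^{2/d}n^{(d-2)/(d-1)}\right)
\]
incidences. Projected to $\R^3$, these exceed the proposed bound by a power of $n$ whenever $m=n^\mu$ with $1/2<\mu<1$. So the answer to the question is negative, and a superlinear number of incidences is possible exactly when $1/2<\mu<3/2$. Second, on the original quadric in $\R^4$, we obtain $\Omega(m^{2/3}n^{1/2})$ incidences with only $O(n^{1/3})$ lines in any hyperplane, throughout the range $n^{3/4}\le m\le n^{3/2}$. The previous hyperplane bound is at least $n^{1/2}$ in this range.
\end{abstract}

\section{Introduction}

For a set $P$ of $m$ points and a set $L$ of $n$ lines, write $I(P,L)$ for the number of pairs $(p,\ell)\in P\times L$ with $p\in\ell$. By the theorem of Szemer\'edi and Trotter~\cite{SzT}, the largest possible value of $I(P,L)$ is $\Theta(m^{2/3}n^{2/3}+m+n)$, and planar configurations attain it. Smaller bounds hold if the lines are not allowed to concentrate in planes.

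\begin{theorem}[Guth and Katz~\cite{GK}]\label{th:GK}
If $P$ and $L$ lie in $\R^3$ and every plane contains at most $s$ lines of $L$, then
\[
I(P,L)=O\left(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}s^{1/3}+m+n\right).
\]
\end{theorem}

In $\R^4$, Sharir and Solomon~\cite{SS4d} proved that
\begin{equation}\label{eq:SS}
I(P,L)=O\left(2^{c\sqrt{\log m}}\bigl(m^{2/5}n^{4/5}+m\bigr)+m^{1/2}n^{1/2}q^{1/4}+m^{2/3}n^{1/3}s^{1/3}+n\right),
\end{equation}
for an absolute constant $c$, if every 2-flat contains at most $s$ of the lines and every hyperplane or quadric contains at most $q$ of them. To show that quadrics must be mentioned in this hypothesis, Solomon and Zhang used the case $d=3$ of the hypersurface
\[
S_d=\{x\in\R^{d+1}\mid x_1=x_2^2+\dots+x_d^2-x_{d+1}^2\}.
\]

\begin{theorem}[Solomon and Zhang~\cite{SZ}]\label{th:SZ}
For $n^{3/4}\le m\le n^{3/2}$, there are $m$ points and $n$ lines on $S_3\subset\R^4$ with $O(1)$ lines in any 2-flat, $O(n/m^{1/3})$ lines in any hyperplane, and $\Omega(m^{2/3}n^{1/2})$ incidences.
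\end{theorem}

We improve both the number of incidences and the number of lines in a hyperplane. The first improvement comes from raising the dimension of the quadric. Implied constants may depend on $d$, and on nothing else.

\begin{theorem}\label{th:main}
Let $d\ge3$ and $n^{d/(2d-2)}\le m\le n^{d/(d-1)}$. There are a set $P$ of $m$ points and a set $L$ of $n$ lines on $S_d$ such that (i) every 2-flat contains at most two lines of $L$, (ii) every 3-flat contains $O(n^{1/(d-1)})$ lines of $L$, and (iii)
\[
I(P,L)=\Omega\left(m^{2/d}n^{(d-2)/(d-1)}\right).
\]
A configuration with properties (i)--(iii) also exists in $\R^4$.
\end{theorem}

The case $d=3$ already sharpens Theorem~\ref{th:SZ}, since $n^{1/2}\le n/m^{1/3}$. A different construction on the same quadric goes further.

\begin{theorem}\label{th:hyp}
Let $1\le q\le n^{1/3}$ and $m\ge nq^{-3/4}$. There are $m$ points and $n$ lines on $S_3$ with at most two lines in any 2-flat, $O(q)$ lines in any hyperplane, and $\Omega(m^{2/3}n^{1/3}q^{1/2})$ incidences.

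In particular, Theorem~\ref{th:SZ} holds with $O(n^{1/3})$ in place of $O(n/m^{1/3})$.
\end{theorem}

\noindent{\bf Remarks. (1)} Put $m=n^\mu$. The exponent $2\mu/d+(d-2)/(d-1)$ in Theorem~\ref{th:main} is maximized by a given $d$ when
\[
\frac{d+1}{2d-2}\le\mu\le\frac{d}{2d-4}.
\]
The resulting bounds are $m^{2/3}n^{1/2}$ for $1\le\mu\le3/2$, then $m^{1/2}n^{2/3}$ for $5/6\le\mu\le1$, then $m^{2/5}n^{3/4}$ for $3/4\le\mu\le5/6$, and so on down to $\mu=1/2$. For $m\ge n$ we improve only the hyperplane bound, and not the number of incidences.

\smallskip
\noindent{\bf (2)} The first open question in~\cite[Section 4]{SZ} asks for configurations that exceed~\eqref{eq:SS} with other values of the hyperplane parameter. Theorem~\ref{th:hyp} provides them for $q=n^\theta$ and every $2/9<\theta\le1/3$. Indeed, if
\[
\frac74-\frac{15\theta}{8}<\mu<1+\frac{3\theta}{2},
\]
then $m^{2/3}n^{1/3}q^{1/2}$ is larger, by a power of $n$, than each term of~\eqref{eq:SS} with $s=2$.

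\paragraph{Proof Techniques.}
For Theorem~\ref{th:main} we use a lopsided grid in the style of Elekes~\cite{El}, with directions on a paraboloid, and lift it to $S_d$. Passing to higher-dimensional quadrics was suggested in~\cite[Section 4]{SZ}. What makes it profitable is the signature: $S_d$ contains no real 2-flat, however large $d$ is. The same use of convexity in high dimension underlies the constructions of Behrend~\cite{Be} and of Solymosi and Stojakovi\'c~\cite{SoSt}.

For Theorem~\ref{th:hyp} we replace the affine grid by rational lines of bounded projective height. The classical Klein correspondence turns lines of $S_3$ into vectors of $\R^4$. The lines in one hyperplane become vectors in two 2-dimensional subspaces. We then discard the vectors that lie in a sublattice of unusually small determinant.

\paragraph{Projection to $\R^3$.}
Solomon and Zhang projected their configuration to $\R^3$. They asked~\cite[Question 4.1]{SZ} whether the resulting bound $m^{2/3}n^{1/2}+m+n$ is of the right order when $s=O(1)$. It is not.

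\begin{theorem}\label{th:three}
For every $d\ge3$ and all positive integers $m,n$, there are $m$ points and $n$ lines in $\R^3$ with at most two lines in any plane and
\[
\Omega\left(m^{2/d}n^{(d-2)/(d-1)}+m+n\right)
\]
incidences.
\end{theorem}

For instance, when $m=n^{3/4}$ the proposed upper bound is $O(n)$, whereas $d=5$ gives $\Omega(n^{21/20})$. Together with Theorem~\ref{th:GK}, this determines when the number of incidences can be superlinear. The construction of~\cite{SZ} covers the part $3/4<\mu<3/2$ of the range below.

\begin{corollary}\label{co:range}
Fix $\mu>0$ and let $m=\lceil n^\mu\rceil$. The maximum number of incidences between $m$ points and $n$ lines in $\R^3$, with at most two lines in any plane, is $\Theta(m+n)$ if $\mu\le1/2$ or $\mu\ge3/2$. If $1/2<\mu<3/2$, it is $\Omega_\mu((m+n)^{1+\delta})$ for some $\delta=\delta(\mu)>0$.
\end{corollary}

Guth and Katz~\cite{GK} also showed that $n$ lines in $\R^3$, with $O(n^{1/2})$ of them in any plane or regulus, have $O(n^{3/2})$ intersection points. By Theorem~\ref{th:hyp}, this bound remains tight under much stronger hypotheses.

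\begin{corollary}\label{co:rich}
For all large $n$, there are $n$ lines in $\R^3$ with at most two in any plane, $O(n^{1/3})$ on any quadric surface, and $\Omega(n^{3/2})$ intersection points.
\end{corollary}

\paragraph{Background.}
We know of no earlier improvement of Theorem~\ref{th:SZ} or of its three-dimensional consequence. Sharir and Solomon~\cite[Theorem 6.1]{SSrich} later proved the upper bound $O(m^{3/5}n^{3/5}+m+n)$ on a quadric in $\R^4$, under a restriction on the number of points in a 2-flat. They compare it with the lower bound of~\cite{SZ} and pose the gap as an open problem.

Two other constructions are related to ours. Zahl~\cite[Example 1.17]{Za} used a four-dimensional grid to obtain $m$ spheres in $\R^3$ with about $m^{3/2}$ contacts. In Lie sphere geometry, this corresponds to the endpoint $m=n^{2/3}$ of the case $d=4$ of Theorem~\ref{th:main}, where the number of incidences is still linear. Suk and Tomon~\cite{SuTo} found triangle-free configurations of $n$ points and $n$ lines with $n^{7/6+o(1)}$ incidences. Theirs lie in the plane, so they do not apply to the present problem.

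\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Write $[N]=\{1,\dots,N\}$. We use the linear coordinates
\[
t=x_{d+1}-x_d,\qquad y=(x_2,\dots,x_{d-1})\in\R^{d-2},\qquad z=x_{d+1}+x_d,\qquad w=x_1.
\]
In these coordinates, $S_d$ is the graph $w=Q(t,y,z)$ of the quadratic form $Q=|y|^2-tz$.

\begin{lemma}\label{le:flat}
$S_d$ contains no 2-flat. Consequently, every 2-flat contains at most two lines that lie on $S_d$.
\end{lemma}

\begin{proof}
A 2-flat in the graph of $Q$ would project injectively onto a 2-flat of $\R^d$ on which $Q$ is an affine function. Then $Q$ would vanish on a two-dimensional linear subspace. Such a subspace contains a nonzero vector with $x_{d+1}=0$, and $Q$ is positive on that vector, a contradiction. So the equation of $S_d$ restricts to a nonzero polynomial of degree at most two on every 2-flat, and this polynomial vanishes on at most two lines.
\end{proof}

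This gives property (i) for any set of lines on $S_d$.

\paragraph{The construction.}
For $a,b\in\R^{d-2}$ and $c\in\R$, consider the line
\[
\ell_{a,b,c}=\left\{\bigl(t,\ b+ta,\ c+t|a|^2,\ |b|^2+t(2a\cdot b-c)\bigr)\ \middle|\ t\in\R\right\},
\]
written in the coordinates $(t,y,z,w)$. It lies on $S_d$, because
\[
|b+ta|^2-t\bigl(c+t|a|^2\bigr)=|b|^2+t(2a\cdot b-c).
\]
Distinct triples $(a,b,c)$ give distinct lines. For positive integers $k$ and $h$, put $R=(d-1)kh^2$ and
\begin{align*}
L_0&=\{\ell_{a,b,c}\mid a\in[h]^{d-2},\ b\in[kh]^{d-2},\ c\in[kh^2]\},\\
P_0&=\{(t,y,z,w)\in S_d\mid t\in[k],\ y\in[2kh]^{d-2},\ z\in[R]\}.
\end{align*}
For $t\in[k]$ and $\ell_{a,b,c}\in L_0$, we have $b+ta\in[2kh]^{d-2}$ and $c+t|a|^2\in[R]$. Hence every line of $L_0$ contains exactly $k$ points of $P_0$, and
\begin{equation}\label{eq:counts}
|P_0|=(d-1)2^{d-2}(kh)^d,\qquad |L_0|=(kh^2)^{d-1},\qquad I(P_0,L_0)=k|L_0|.
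\end{equation}

\paragraph{Lines in a 3-flat.}
Let $F$ be a 3-flat that contains a line of $L_0$. We show that it contains at most $4R$ of them. The coordinate $t$ is nonconstant on $F$, so $F_\tau=F\cap\{t=\tau\}$ is a 2-flat for $\tau\in\{0,1\}$. Call a point of $S_d$ a \emph{grid point} if $(y,z)\in[R]^{d-1}$. Since $2kh\le R$, each line of $L_0$ in $F$ meets both $F_0$ and $F_1$ in a grid point.

Each $F_\tau$ contains at most $2R$ grid points. To see this, suppose first that $(y,z)$ is injective on $F_\tau$. Then two of these $d-1$ coordinates parameterize $F_\tau$. By Lemma~\ref{le:flat}, the equation of $S_d$ becomes a nonzero polynomial of degree at most two in them, and it has at most $2R$ zeros in $[R]^2$. Otherwise, the image of $F_\tau$ under $(y,z)$ is a line. This line contains at most $R$ points of $[R]^{d-1}$, and each of them determines $w$.

If no point lies on three lines of $S_d\cap F$, then counting at $F_0$ gives at most $4R$ lines. Suppose instead that three such lines meet at a point $p$. They are not coplanar, by Lemma~\ref{le:flat}. So the equation of $S_d$, restricted to $F$, vanishes at $p$ together with its gradient, and $S_d\cap F$ is a cone with apex $p$. Every line on this cone passes through $p$, since otherwise $S_d$ would contain the 2-flat spanned by that line and $p$. Choose $\tau\in\{0,1\}$ with $p\notin F_\tau$. The lines of $L_0$ in $F$ meet $F_\tau$ in distinct grid points, so there are at most $2R$ of them.

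\paragraph{Choosing the parameters.}
Given $m$ and $n$, let
\[
\kappa=m^{2/d}n^{-1/(d-1)},\qquad \eta=n^{1/(d-1)}m^{-1/d}.
\]
The hypothesis on $m$ says that $\kappa,\eta\ge1$. Moreover, $(\kappa\eta)^d=m$ and $(\kappa\eta^2)^{d-1}=n$. Take $k=\lceil\kappa\rceil$ and $h=\lceil\eta\rceil$. By~\eqref{eq:counts}, we have $m\le|P_0|=O(m)$ and $n\le|L_0|=O(n)$, and also $R=O(n^{1/(d-1)})$.

Let $L$ consist of any $n$ lines of $L_0$, and let $P$ consist of the $m$ points of $P_0$ that lie on the most lines of $L$. Then (i) and (ii) hold, and
\[
I(P,L)\ge\frac{m}{|P_0|}\,kn=\Omega(\kappa n)=\Omega\left(m^{2/d}n^{(d-2)/(d-1)}\right).
\]
The last assertion of the theorem follows from Lemma~\ref{le:proj}(a) below, with $j=4$. \qed

\section{Proof of Theorem~\ref{th:hyp}}

Equip $\R^4$ with the symplectic form
\[
\omega(u,v)=u_1v_2-u_2v_1+u_3v_4-u_4v_3.
\]
A two-dimensional subspace is \emph{Lagrangian} if $\omega$ vanishes on it. The subspace spanned by $u$ and $v$ has Pl\"ucker coordinates $\xi_{ij}=u_iv_j-u_jv_i$, which satisfy
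\begin{equation}\label{eq:plucker}
\xi_{13}\xi_{24}-\xi_{14}\xi_{23}=\xi_{12}\xi_{34}.
\end{equation}
It is Lagrangian exactly when $\xi_{34}=-\xi_{12}$. Thus the Lagrangian subspaces are the points of the smooth quadric
\[
\overline S=\{\xi_{12}^2+\xi_{13}\xi_{24}-\xi_{14}\xi_{23}=0\}\subset\PP^4.
\]
In the chart $\xi_{13}=1$, set $(t,y,z,w)=(\xi_{14},\xi_{12},\xi_{23},-\xi_{24})$. The equation becomes $w=y^2-tz$, so the affine part of $\overline S$ is $S_3$.

For $u\ne0$, let $u^\perp=\{v\mid\omega(u,v)=0\}$. The Lagrangian subspaces containing $u$ form a line
\[
\ell_u=\{[u\wedge v]\mid v\in u^\perp\setminus\R u\}\subset\overline S,
\]
and $\ell_u$ determines $u$ up to a scalar.

\begin{lemma}\label{le:klein}
For every hyperplane $H\subset\PP^4$, the vectors $u$ with $\ell_u\subset H$ lie in the union of at most two 2-dimensional subspaces of $\R^4$.
\end{lemma}

\begin{proof}
The hyperplane is defined by an alternating form $\beta$ on $\R^4$ that is not a multiple of $\omega$. We have $\ell_u\subset H$ if and only if $\beta(u,\cdot)$ vanishes on the kernel of $\omega(u,\cdot)$. This happens if and only if $u\in\ker(\beta-\lambda\omega)$ for some $\lambda\in\R$. The form $\beta-\lambda\omega$ is nonzero and alternating, so its kernel has dimension $0$ or $2$. The dimension is $2$ only when its Pfaffian vanishes, and the Pfaffian is a polynomial in $\lambda$ of degree exactly two.
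\end{proof}

By a \emph{plane lattice} we mean a lattice of rank two of the form $\Lambda=W\cap\Z^4$, where $W$ is a two-dimensional subspace. We call it Lagrangian if $W$ is. A basis of $\Lambda$ gives an integer Pl\"ucker vector $\xi$, which determines $\Lambda$ and has length $|\xi|=\det\Lambda\ge1$. Estimates such as the next one are classical (see Schmidt~\cite{Sch}), and we include a short proof.

\begin{lemma}\label{le:count}
For every $A>0$, there are $O(A^4)$ plane lattices of determinant at most $A$, and $O(A^3)$ of them are Lagrangian.
\end{lemma}

\begin{proof}
We may assume that $A\ge1$. For an integer $N$, let $\nu(N)$ count the integer solutions of $x_1x_2-x_3x_4=N$ with all $|x_i|\le A$. There are $O(A^2)$ solutions with $x_1=x_3=0$. For the others, write $(x_1,x_3)=g(x_1',x_3')$ with $g=\gcd(x_1,x_3)$, and put $\rho=\max(|x_1'|,|x_3'|)\le A/g$. Then $g\mid N$. For given $g$ and $\rho$ there are $O(\rho)$ choices of $(x_1',x_3')$. For each choice there are $O(A/\rho)$ pairs $(x_2,x_4)$, because any two differ by an integer multiple of $(x_3',x_1')$. Summing over $\rho$ gives
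\[
\nu(N)=O\Bigl(A^2\sum_{g\le A,\ g\mid N}\frac1g\Bigr).
\]

By~\eqref{eq:plucker}, it remains to sum $\nu(xx')$ over $|x|,|x'|\le A$ in the general case, and $\nu(-x^2)$ over $|x|\le A$ in the Lagrangian case. Fix $g\le A$. If $g\mid xx'$, then $e\mid x$ and $(g/e)\mid x'$ for some divisor $e$ of $g$. This leaves $O(A^2\tau(g)/g)$ pairs $(x,x')$, where $\tau$ is the divisor function. The integers $x$ with $g\mid x^2$ are the multiples of an integer that is at least $\sqrt g$, so $O(A/\sqrt g)$ of them are in range. The lemma follows because $\sum\tau(g)/g^2$ and $\sum g^{-3/2}$ converge.
\end{proof}

\begin{lemma}\label{le:good}
There are constants $0<c\le1\le C$ such that, for every $M\ge1$, there is a set $U\subset\Z^4$ of at least $cM^4$ pairwise non-proportional vectors with the following properties.
\begin{enumerate}
\item[(a)] Every two-dimensional subspace contains $O(M^{4/3})$ vectors of $U$.
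\item[(b)] For every integer $K\ge1$, each $u\in U$ lies in at least $K^2/2$ Lagrangian plane lattices of determinant at most $CKM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0$ contain one vector from each pair $\pm u$ of primitive vectors in $\Z^4$ of length at most $M$. Then $|U_0|=\Omega(M^4)$. Every plane lattice $\Lambda$ satisfies
\begin{equation}\label{eq:disc}
|U_0\cap\Lambda|=O\left(1+M^2/\det\Lambda\right).
\end{equation}
Indeed, if $|U_0\cap\Lambda|\ge2$, order the vectors $\pm u$, for $u\in U_0\cap\Lambda$, by angle. Consecutive vectors span triangles with the origin. These triangles have disjoint interiors, have area at least $\frac12\det\Lambda$, and lie in a disc of radius $M$.

Let $0<\varepsilon<1$. Remove from $U_0$ every vector that lies in a plane lattice of determinant at most $\varepsilon M^{2/3}$, or in a Lagrangian plane lattice of determinant at most $\varepsilon M$. For these lattices, \eqref{eq:disc} is $O(M^2/\det\Lambda)$. By Lemma~\ref{le:count} and a dyadic decomposition of the determinant, the number of removed vectors is
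\[
O\left(M^2(\varepsilon M^{2/3})^3+M^2(\varepsilon M)^2\right)=O(\varepsilon^2M^4).
\]
Fix $\varepsilon$ to be a sufficiently small absolute constant. The remaining set $U$ then has at least $|U_0|/2$ elements.

A two-dimensional subspace containing two vectors of $U$ meets $\Z^4$ in a plane lattice of determinant greater than $\varepsilon M^{2/3}$. So (a) follows from~\eqref{eq:disc}.

For (b), fix $u\in U$. The hyperplane $u^\perp$ has the primitive Euclidean normal $(-u_2,u_1,-u_4,u_3)$, so the lattice $u^\perp\cap\Z^4$ has determinant $|u|$. It contains $u$ as a primitive vector. Projecting it orthogonally along $u$ therefore gives a lattice $\Gamma$ of rank two and determinant $1$. The pairs $\pm\bar v$ of primitive vectors of $\Gamma$ correspond bijectively to the Lagrangian plane lattices containing $u$. The lattice corresponding to $\bar v$ is $\Z u+\Z v$, where $v$ is a lift of $\bar v$, and its determinant is $|u||\bar v|$.

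Since $u$ was not removed, every nonzero vector of $\Gamma$ is longer than $\varepsilon M/|u|\ge\varepsilon$. A reduced basis $e_1,e_2$ of $\Gamma$ satisfies $|e_1||e_2|\le2$, so $|e_1|,|e_2|\le2/\varepsilon$. The number of coprime pairs $(i,j)\in[K]^2$ is at least $K^2(1-\sum_pp^{-2})\ge K^2/2$, where $p$ runs over the primes. These pairs give pairwise non-proportional primitive vectors $ie_1+je_2$ of length at most $4K/\varepsilon$. This proves (b), with $C=4/\varepsilon$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:hyp}.}
With $c$ and $C$ as in Lemma~\ref{le:good}, put
\[
M=q^{3/4},\qquad K=\left\lceil(m/n)^{1/3}q^{1/4}\right\rceil,\qquad J=\left\lceil n/(cq^3)\right\rceil.
\]
By the hypotheses on $m$ and $q$, both quantities being rounded are at least $1$. Let $U$ be the set given by Lemma~\ref{le:good}. Let $X\subset\overline S$ be the set of points that correspond to Lagrangian plane lattices of determinant at most $CKM$. Then $|X|=O(K^3M^3)$ by Lemma~\ref{le:count}, and each line $\ell_u$ with $u\in U$ contains at least $K^2/2$ points of $X$.

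We take $J$ copies of this configuration in general position. The connected group $\mathrm{Sp}_4(\R)$ preserves $\omega$, and it acts transitively both on nonzero vectors and on $\overline S$. We can therefore choose $g_1,\dots,g_J\in\mathrm{Sp}_4(\R)$ so that
\begin{itemize}
\item the sets $g_iX$ are pairwise disjoint and avoid the hyperplane $\xi_{13}=0$, and
\item for each $i$, no vector of $g_iU$ lies in the span of at most two vectors of $\bigcup_{j\ne i}g_jU$.
\end{itemize}
Indeed, these are finitely many conditions, and each fails only on a proper analytic subset of $\mathrm{Sp}_4(\R)^J$.

Put $U'=\bigcup_ig_iU$ and $X'=\bigcup_ig_iX$. The vectors of $U'$ are pairwise non-proportional, and any three of them that lie in a two-dimensional subspace belong to the same copy. So every two-dimensional subspace contains $O(M^{4/3})=O(q)$ vectors of $U'$. By Lemma~\ref{le:klein}, every hyperplane contains $O(q)$ of the lines $\ell_u$ with $u\in U'$. All points of $X'$ lie in the affine part $S_3$, so none of these lines is at infinity. By Lemma~\ref{le:flat}, every 2-flat contains at most two of them.

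Finally, $|U'|\ge JcM^4\ge n$, and
\[
|X'|=O(JK^3M^3)=O\left(\frac n{q^3}\cdot\frac{mq^{3/4}}{n}\cdot q^{9/4}\right)=O(m).
\]
Keep any $n$ of the lines. They have at least $nK^2/2\ge\frac12m^{2/3}n^{1/3}q^{1/2}$ incidences with $X'$. If $|X'|>m$, keep the $m$ points that lie on the most lines, which loses only a constant factor. If $|X'|<m$, add arbitrary points of $S_3$. \qed

\section{Proof of Theorem~\ref{th:three} and its corollaries}

Part (a) of the next lemma is the usual generic projection argument, as in~\cite[Lemma 3.1]{SZ}. Part (b) is needed only for Corollary~\ref{co:rich}.

\begin{lemma}\label{le:proj}
Let $P$ and $L$ be finite sets of points and lines in real projective space $\PP^D$. Let $3\le j\le D$, and let $\pi$ be the projection to $\PP^j$ induced by a generic linear map $\R^{D+1}\to\R^{j+1}$.
\begin{enumerate}
\item[(a)] The map $\pi$ sends $P$ and $L$ injectively to points and lines. For $i<j$, a subset of $L$ whose image lies in an $i$-flat itself lies in an $i$-flat.
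\item[(b)] Suppose that $D=4$ and $j=3$, that the lines lie on $\overline S$, and that every hyperplane contains at most $q$ of them. Then every quadric surface contains at most $16q$ lines of $\pi(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a linear subspace $E\subset\R^{D+1}$, the maps under which $E$ has an image of dimension $\min(\dim E,j+1)$ form a nonempty Zariski-open set. Impose this condition on the span of every subset of $P\cup L$.

(b) Fix $L'\subset L$ with $|L'|>16q$, and let $V$ be the space of quadratic forms that vanish on all lines of $L'$. If $\pi(L')$ lies on a quadric surface, then some nonzero $f\in V$ is singular at the center $o$ of $\pi$. In other words, the linear map $f\mapsto\nabla f(o)$ is not injective on $V$. This is a Zariski-closed condition on $o$. Since there are finitely many subsets $L'$, it suffices to show that the condition does not hold for all $o$.

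Suppose that it does. It then holds over $\mathbb C$ as well. Let $Z\subset\PP^4(\mathbb C)$ be the common zero set of $V$. The space $V$ contains the nondegenerate form defining $\overline S$ and also a nonzero degenerate form, so $\dim Z\le2$. By B\'ezout's inequality, $Z$ has at most $2^4$ irreducible components. A component of dimension at most one contains at most one line.

Let $Y$ be a component of dimension two. Projection from a generic point maps $Y$ birationally onto a surface of the same degree in $\PP^3$ (see~\cite[Lecture 18]{Ha}). By assumption, this surface lies on a quadric. Hence $\deg Y\le2$, and so $Y$ lies in a hyperplane. The real lines in a complex hyperplane lie in a real hyperplane, so $Y$ contains at most $q$ lines of $L$. Altogether $|L'|\le16q$, a contradiction.
\end{proof}

After projecting, we choose a hyperplane at infinity that contains none of the finitely many points and lines of interest, and so return to $\R^j$. No incidences are lost.

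\medskip
\noindent{\bf Proof of Theorem~\ref{th:three}.}
Take $n$ generators of a circular cone, its apex, and $m-1$ further points on one of these generators. Every plane contains at most two of the lines, and there are $m+n-1$ incidences. This suffices unless $m^{2/d}n^{(d-2)/(d-1)}>\max(m,n)$. In that case $n^{d/(2d-2)}<m<n^{d/(d-1)}$, and we apply Lemma~\ref{le:proj}(a), with $j=3$, to the configuration of Theorem~\ref{th:main}. \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{co:range}.}
If $\mu\le1/2$ or $\mu\ge3/2$, Theorem~\ref{th:GK} gives $O(m+n)$, and Theorem~\ref{th:three} matches it. If $1\le\mu<3/2$, take $d=3$ in Theorem~\ref{th:three}. The exponent of $n$ is $2\mu/3+1/2>\mu$. If $1/2<\mu<1$, choose $d$ with $d/(2d-2)<\mu$. The exponent of $n$ is then
\[
\frac{2\mu}d+\frac{d-2}{d-1}=1+\frac2d\left(\mu-\frac d{2d-2}\right)>1. \qquad\qed
\]

\medskip
\noindent{\bf Proof of Corollary~\ref{co:rich}.}
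Apply Theorem~\ref{th:hyp} with $q=n^{1/3}$ and $m=\lfloor\gamma n^{3/2}\rfloor$. Here $\gamma>0$ is an absolute constant, small enough that $I(P,L)\ge2m$. Project to $\R^3$ by Lemma~\ref{le:proj}, which gives the stated bounds for planes and quadric surfaces. Let $P'$ be the set of points of $P$ that lie on at least two lines. The other points account for at most $m$ incidences, so $I(P',L)\ge m$. Since $|P'|\le n^{3/2}$, Theorem~\ref{th:GK} gives
\[
m=O\left(|P'|^{1/2}n^{3/4}+n^{4/3}\right).
\]
Hence $|P'|=\Omega(n^{3/2})$. \qed

\section{Discussion and open questions}

The results above determine when lines in $\R^3$ with at most two in any plane can have superlinearly many incidences. They do not determine how many. The following problems remain open.

\begin{enumerate}
\item Can $m^{2/3}n^{1/2}$ be exceeded on $S_3$ itself, in the range where it is superlinear? We have not narrowed the gap to the upper bound of~\cite{SSrich}. In particular, we do not know whether the condition on quadrics in~\eqref{eq:SS} is needed when $m<n^{9/8}$.

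\item Are $\Omega(m^{2/3}n^{1/2})$ incidences on $S_3$ possible, in that same range, with $o(n^{1/3})$ lines in any hyperplane? A different choice of $\Omega(M^4)$ vectors from $U_0$ cannot achieve this. For $u\in U_0$, the projection of $\Z^4$ along $u$ has rank three and determinant $1/|u|$. By Minkowski's theorem, $u$ therefore lies in a plane lattice of determinant $O(M^{2/3})$. There are only $O(M^{8/3})$ such lattices, so one of them contains $\Omega(M^{4/3})$ of the chosen vectors. The corresponding lines lie in one hyperplane, by the proof of Lemma~\ref{le:klein}.

\item For $m=n$, the cases $d=3$ and $d=4$ of Theorem~\ref{th:three} both give $n^{7/6}$, while Theorem~\ref{th:GK} gives $n^{5/4}$. We do not know whether either exponent is correct. More generally, the question of Solomon and Zhang now takes the following form.
\end{enumerate}

\begin{question}
Fix $1/2<\mu<3/2$ and let $m=\lceil n^\mu\rceil$. Do $m$ points and $n$ lines in $\R^3$, with $O(1)$ lines in any plane, always have at most
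\[
n^{o(1)}\max_{d\ge3}\ m^{2/d}n^{(d-2)/(d-1)}
\]
incidences?
\end{question}

\end{document}
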